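\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Abrahamse's Theorem for matrix-valued symbols]
{Abrahamse's Theorem for Matrix-Valued Symbols:\\ A Short Proof via Scalar Multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B20, 47B35; Secondary 30H10, 30H15}
\keywords{Functions of bounded type, block Toeplitz operators, tensored-scalar
singularity, hyponormal, subnormal, Halmos' Problem 5, Abrahamse's Theorem}

\begin{abstract}
We give a short proof of the matrix-valued Abrahamse's Theorem of Curto,
Hwang and Lee, in its full generality. We first observe that a symbol $\Phi$
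with a tensored-scalar singularity satisfies $\Phi B=\varphi I$, where $B$ is
bounded and analytic and $\varphi$ is a non-analytic scalar function. We then
combine this equation with the scalar Beurling Theorem to show that the
self-commutator of $T_\Phi$ is a Toeplitz operator, and hence is zero. The
proof needs no matrix inner functions, no coprime factorizations and no
Cowen-type criterion for hyponormality. It also shows that hyponormality of the
operator may be replaced by normality of the symbol.
\end{abstract}

\maketitle

\section{Introduction}

Quotients of bounded analytic functions, known as functions of bounded type,
have a special place in the study of subnormal Toeplitz operators. Problem 5 of
P.R. Halmos \cite{Hal} asks whether normal and analytic Toeplitz operators are
the only subnormal ones. C. Cowen and J. Long \cite{CoL} showed in 1984 that
they are not. In 1976, however, M.B. Abrahamse \cite{Ab} had proved that there
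are no others when the symbol or its conjugate is of bounded type. His argument
uses only two consequences of subnormality: the operator is hyponormal, and it
leaves the kernel of its self-commutator invariant.

For matrix-valued symbols a further hypothesis is needed, since one can take
the direct sum of a normal and an analytic Toeplitz operator. R.E. Curto,
I.S. Hwang and W.Y. Lee \cite{CHL1}, \cite{CHL2} obtained matrix-valued versions
under conditions on the coprime factorizations of the symbol. With D. Kang
\cite{CHKL} they treated rational symbols having a ``matrix pole.'' In the memoir
\cite{CHL3} they introduced the notion of a tensored-scalar singularity and
proved the general result, \cite[Theorem 7.3]{CHL3}. That theorem is the subject
of this paper (cf. Theorem \ref{main}).

The proof in \cite{CHL3} starts from the Douglas-Shapiro-Shields factorizations
and the hyponormality criterion of C. Gu, J. Hendricks and D. Rutherford
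\cite{GHR}. It requires a theorem comparing left and right coprime-ness
\cite[Theorem 4.16]{CHL3}, which in turn rests on matrix inner-outer
factorization and Fredholm theory. It also requires a theorem on the equation
$H_\Phi^*H_\Phi=H_\Psi^*H_\Psi$ \cite[Theorem 5.5]{CHL3}, and it ends with an
induction on the powers of an inner function. We know of no other proof of the
full theorem. Recently, the case of a diagonal-constant inner part was revisited
in \cite{ACHLP}, and an operator-valued variant of that case was considered in
\cite{BP}. Both papers work with coprime factorizations, along the lines of
\cite{CHL1}.

The proof given here needs none of this machinery. In Section 2 we fix the
notation and state the two classical scalar theorems that we use. In Section 3
we turn the singularity hypothesis into an equation $\Phi B=\varphi I$ by
counting unknowns in a linear system (cf. Lemma \ref{multiple}). In Section 4 we
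prove the theorem. The point is that on the range of $B$ the symbol produces the
same scalar singularity in every direction of $\mathbb C^n$, so that a single
application of Beurling's Theorem is enough. Section 5 contains some remarks on
the hypotheses.

Several ingredients come from earlier work. The idea of using invariance to
enlarge a subspace $\omega H^2$ of the kernel of the self-commutator goes back to
\cite{Ab}, and it drives the proofs in \cite{CHL1} and \cite{CHL3}. Scalar
multiples of analytic operator functions are due to Sz.-Nagy and Foia\c s
\cite{SFBK}, and are used for inner functions in \cite[Chapter 4]{CHL3}. Studying
an operator $X$ through $X-S^*XS$, with $S$ the shift, is a standard technique
(cf. \cite{BH}, \cite{GZ}). The trace argument in Lemma \ref{kernel} is the usual
proof that a hyponormal matrix is normal. Our contribution is to take a scalar
multiple of the symbol itself, and to show that these elementary tools then
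suffice.

\section{Preliminaries}

Let $\mathbb D$ be the open unit disk, $\mathbb T$ the unit circle, and $m$
normalized Lebesgue measure on $\mathbb T$. The spaces $L^p$ and $H^p$ are taken
over $\mathbb T$, and a subscript $\mathbb C^n$ or $M_n$ indicates vector or
$n\times n$ matrix values. We write $\widehat g(k)$ for the $k$-th Fourier
coefficient of $g$, and $e_1,\dots,e_n$ for the standard basis of $\mathbb C^n$.

A nonzero function in $H^\infty$ is nonzero almost everywhere. Hence the
quotients $u/v$ ($u,v\in H^\infty$, $v\ne0$) form a field $\mathcal N$. A matrix
function is of {\it bounded type} if its entries lie in $\mathcal N$; these
entries then have a common denominator in $H^\infty$.

Let $P$ be the orthogonal projection of $L^2_{\mathbb C^n}$ onto
$H^2_{\mathbb C^n}$. For $\Phi\in L^\infty_{M_n}$, the Toeplitz operator $T_\Phi$
acts on $H^2_{\mathbb C^n}$ by $T_\Phi f:=P(\Phi f)$. Thus $T_\Phi^*=T_{\Phi^*}$,
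and $S:=T_{zI}$ is the shift. The Hankel operator $H_\Phi$ enters only through
its kernel,
$$
\ker H_\Phi=\bigl\{f\in H^2_{\mathbb C^n}:\ \Phi f\in H^2_{\mathbb C^n}\bigr\}.
$$

An operator $T$ is {\it hyponormal} if $[T^*,T]:=T^*T-TT^*\ge0$, and
{\it subnormal} if it has a normal extension
$\left(\begin{smallmatrix}T&X\\0&Y\end{smallmatrix}\right)$. Normality of this
matrix gives $[T^*,T]=XX^*$ and $X^*T=YX^*$. Therefore
\begin{equation}\label{sub}
T\ \hbox{subnormal}\ \Longrightarrow\ T\ \hbox{is hyponormal and}\
\ker\,[T^*,T]\ \hbox{is invariant under}\ T.
\end{equation}

We use the following two results, both for scalar functions only.

\medskip
\noindent{\bf Beurling's Theorem.} (\cite{Be}) {\it Every nonzero closed subspace
of $H^2$ that is invariant under multiplication by $z$ equals $\omega H^2$ for
some inner function $\omega$.}

\medskip
\noindent{\bf The Brown-Halmos Theorem.} (\cite{BH}) {\it A bounded operator $X$
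on $H^2$ satisfies $T_z^*XT_z=X$ if and only if $X=T_\psi$ for some
$\psi\in L^\infty$. Moreover, $T_\psi=0$ only if $\psi=0$.}

\section{Tensored-scalar singularity}

In this section we put the singularity hypothesis into algebraic form.

\begin{definition}(\cite[Definition 5.1]{CHL3})
A function $\Phi\in L^\infty_{M_n}$ of bounded type has a {\it tensored-scalar
singularity} if $\ker H_\Phi\subseteq\theta H^2_{\mathbb C^n}$ for some
nonconstant inner function $\theta\in H^\infty$.
\end{definition}

\begin{lemma}\label{multiple}
If $\Phi\in L^\infty_{M_n}$ is of bounded type and has a tensored-scalar
singularity, then
\begin{equation}\label{B}
\Phi B=\varphi I\quad\hbox{for some $B\in H^\infty_{M_n}$ and some
$\varphi\in L^\infty\setminus H^\infty$.}
\end{equation}
\end{lemma}

\begin{proof}
The requirement that $\Phi B$ be a scalar function times $I$ consists of $n^2-1$
homogeneous linear equations, over the field $\mathcal N$, in the $n^2$ entries
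of $B$. Take a nonzero solution and clear denominators, so that
$B\in H^\infty_{M_n}$.

Let $\theta$ be as in the definition. If $B\in\theta^kH^\infty_{M_n}$, then
$\|B(\lambda)\|\le|\theta(\lambda)|^k\|B\|_\infty$ for $\lambda\in\mathbb D$.
Since $|\theta(\lambda)|<1$ and $B\ne0$, there is a largest such $k\ge0$.
Dividing by $\theta^k$, we may assume that $B\notin\theta H^\infty_{M_n}$.

Now $\Phi B=\varphi I$ with $\varphi\in L^\infty$. If $\varphi$ were in
$H^\infty$, then each column of $B$ would lie in
$\ker H_\Phi\subseteq\theta H^2_{\mathbb C^n}$. This would give
$B\in\theta H^\infty_{M_n}$, a contradiction.
\end{proof}

\begin{remark}
Although we do not need it, the converse also holds for $\Phi$ of bounded type.
Indeed, in (\ref{B}) the function $\varphi$ is a nonzero element of $\mathcal N$,
so $B\Phi=\varphi I$ as well. Hence every coordinate of a vector in $\ker H_\Phi$
lies in $\ker H_\varphi$. The latter space is shift-invariant, is nonzero, and
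does not contain $1$. So it equals $\theta H^2$ for a nonconstant inner function
$\theta$.
\end{remark}

\section{Abrahamse's Theorem for matrix-valued symbols}

Throughout this section, $\Phi\in L^\infty_{M_n}$ and
$$
T:=T_\Phi,\qquad C:=[T^*,T].
$$
We need two short computations. The first is the only place where hyponormality
is used.

\begin{lemma}\label{kernel}
If $T$ is hyponormal and $\Phi^*$ is of bounded type, then
$qH^2_{\mathbb C^n}\subseteq\ker C$ for some nonzero $q\in H^\infty$.
\end{lemma}

\begin{proof}
Choose a nonzero $q\in H^\infty$ with $q\Phi^*\in H^\infty_{M_n}$, and let
$u\in qH^2$. Then $T^*(ue_j)=u\Phi^*e_j$, while $\|T(ue_j)\|\le\|u\Phi e_j\|$.
Thus
$$
\sum_{j=1}^n\langle C(ue_j),ue_j\rangle
\le\int_{\mathbb T}|u|^2\operatorname{tr}\,(\Phi^*\Phi-\Phi\Phi^*)\,dm=0.
$$
Since $C\ge0$, we get $C(ue_j)=0$ for every $j$.
\end{proof}

\begin{lemma}\label{shift}
Define $\alpha,\beta:H^2_{\mathbb C^n}\to\mathbb C^n$ by
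$\alpha f:=\widehat{\Phi^*f}(-1)$ and $\beta f:=\widehat{\Phi f}(-1)$. Then
\begin{equation}\label{disp}
C-S^*CS=\alpha^*\alpha-\beta^*\beta.
\end{equation}
\end{lemma}

\begin{proof}
We have $TSf=STf+\beta f$, and the constant $\beta f$ is orthogonal to $STf$.
The same holds for $T^*$ and $\alpha$. Hence
$$
\|TSf\|^2=\|Tf\|^2+\|\beta f\|^2\quad\hbox{and}\quad
\|T^*Sf\|^2=\|T^*f\|^2+\|\alpha f\|^2.
$$
Subtracting, we see that the two sides of (\ref{disp}) have the same quadratic
form.
\end{proof}

We can now prove the theorem of Curto, Hwang and Lee.

\begin{theorem}[Abrahamse's Theorem for matrix-valued symbols]\label{main}
Suppose that $\Phi\in L^\infty_{M_n}$ and its adjoint $\Phi^*$ are of bounded
type, and that $\Phi$ has a tensored-scalar singularity. Then $T_\Phi$ is normal,
provided that
\begin{itemize}
\item[(i)] $T_\Phi$ is hyponormal, and
\item[(ii)] $T_\Phi$ leaves $\ker\,[T_\Phi^*,T_\Phi]$ invariant.
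\end{itemize}
In particular, for such symbols subnormality of $T_\Phi$ implies normality.
\end{theorem}

\begin{proof}
Take $B$ and $\varphi$ as in (\ref{B}), and put
$$
\mathcal J:=\bigl\{u\in H^2:\ uh\in\ker C\ \hbox{for all}\
h\in H^\infty_{\mathbb C^n}\bigr\}.
$$
This is a closed shift-invariant subspace of $H^2$, and it is nonzero by Lemma
\ref{kernel}. By Beurling's Theorem, $\mathcal J=\omega H^2$ for an inner
function $\omega$. Taking $h=e_1,\dots,e_n$ gives
\begin{equation}\label{omega}
\omega H^2_{\mathbb C^n}\subseteq\ker C.
\end{equation}

We claim that $\varphi\omega\notin H^2$. Otherwise, for every
$h\in H^\infty_{\mathbb C^n}$, it follows from (\ref{B}), (\ref{omega}) and (ii)
that
$$
\varphi\omega h=T(\omega Bh)\in\ker C.
$$
This says that $\varphi\omega\in\mathcal J=\omega H^2$. Hence
$\varphi\in H^2\cap L^\infty=H^\infty$, a contradiction.

By the claim, $c:=\widehat{\varphi\omega}(-k-1)\ne0$ for some $k\ge0$. Define
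$$
F:\mathbb C^n\to H^2_{\mathbb C^n},\qquad Fx:=c^{-1}z^k\omega Bx.
$$
Since $\Phi Fx=c^{-1}z^k\varphi\omega\,x$, we have $\beta F=I$. By (\ref{omega}),
$CF=0$ and $CSF=0$. Multiplying (\ref{disp}) on the right by $F$, we therefore
obtain $\beta^*=\alpha^*\alpha F$. In other words,
\begin{equation}\label{U}
\beta=U\alpha,\quad\hbox{where}\ U:=(\alpha F)^*\in M_n.
\end{equation}
Now $I=\beta F=U\alpha F=UU^*$, so the square matrix $U$ is unitary. Thus
$\beta^*\beta=\alpha^*\alpha$, and (\ref{disp}) becomes $C=S^*CS$.

By the Brown-Halmos Theorem, each entry of the $n\times n$ operator matrix $C$ is
a Toeplitz operator $T_\psi$ on $H^2$. By (\ref{omega}),
$T_{\psi\omega}=T_\psi T_\omega=0$, so that $\psi=0$. Hence $C=0$, i.e., $T$ is
normal. The last assertion follows from (\ref{sub}).
\end{proof}

\begin{remark}
(a) Applying (\ref{U}) to the vectors $z^jx$ ($j\ge0$, $x\in\mathbb C^n$) shows
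that $\Phi$ and $U\Phi^*$ have the same negative Fourier coefficients. So the
proof gives a formula for a constant unitary $U$ with
$\Phi-U\Phi^*\in H^\infty_{M_n}$ (cf. the proof of \cite[Lemma 7.2]{CHL3}).

(b) The standard counterexample $\Phi=\operatorname{diag}(z+\overline z,\,z)$,
for which $T_\Phi$ is subnormal but neither normal nor analytic, is ruled out
precisely by (\ref{B}). For this symbol, $\Phi B=\varphi I$ with
$B=(b_{ij})\in H^\infty_{M_2}$ forces $\varphi=zb_{22}\in H^\infty$.
\end{remark}

\section{Concluding remarks}

We end with three comments on the hypotheses of Theorem \ref{main}. None of them
was used above.

\medskip
\noindent{\bf 1. Hyponormality.} Theorem \ref{main} remains true if (i) is
replaced by the condition $\Phi^*\Phi=\Phi\Phi^*$. To see this, choose a nonzero
$q\in H^\infty$ such that $q\Phi$ and $q\Phi^*$ are both analytic. For
$f\in qH^2_{\mathbb C^n}$ we have
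$$
Cf=P\bigl((\Phi^*\Phi-\Phi\Phi^*)f\bigr)=0.
$$
This is the conclusion of Lemma \ref{kernel}, and the rest of the proof is
unchanged. In particular, if a scalar symbol $\varphi\in L^\infty$ and its
conjugate are both of bounded type, then (ii) alone implies that $T_\varphi$ is
normal or analytic.

For $n>1$ one cannot simply delete (i). If
$$
\Phi=\begin{pmatrix}z+\overline z&1\\0&z+\overline z\end{pmatrix},
$$
then $\ker H_\Phi=zH^2_{\mathbb C^2}$ and $C=(-I)\oplus I$. Thus (ii) holds
trivially, but $T_\Phi$ is not normal.

\medskip
\noindent{\bf 2. The adjoint of the symbol.} The assumption that $\Phi^*$ is of
bounded type follows from the other assumptions of Theorem \ref{main}. By
\cite{GHR}, if $T_\Phi$ is hyponormal then $G:=\Phi-K\Phi^*\in H^\infty_{M_n}$
for some $K\in H^\infty_{M_n}$. The function $K\Phi^*=\Phi-G$ is of bounded type
and has the same Hankel operator as $\Phi$. By Lemma \ref{multiple} it is
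invertible over $\mathcal N$, so $\det K\not\equiv0$. Hence
$\Phi^*=K^{-1}(\Phi-G)$ is of bounded type.

\medskip
\noindent{\bf 3. Operator-valued symbols.} The extension of Abrahamse's Theorem
to operator-valued symbols is raised in \cite{CHL4}; see also \cite{BP}. Our
proof uses $n<\infty$ in Lemmas \ref{multiple} and \ref{kernel}, and in passing
from $UU^*=I$ to $U^*U=I$. The conclusions of the two lemmas can be secured by
hypothesis, but we do not know how to replace the last step.

\begin{problem}
Let $E$ be a separable Hilbert space, and let $\Phi\in L^\infty(\mathcal B(E))$
be normal, with $q\Phi$ and $q\Phi^*$ analytic for some nonzero $q\in H^\infty$.
Suppose that $\Phi B=\varphi I$, where $B\in H^\infty(\mathcal B(E))$ and
$\varphi\in L^\infty\setminus H^\infty$. Does condition {\rm (ii)} force $T_\Phi$
to be normal?
\end{problem}

\end{document}
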